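# A coupling proof of the finite-horizon dividend theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Angelis and Ekström proved that the value of the finite-horizon Brownian dividend problem is the spatial integral of the value of a stopping problem for a reflected Brownian motion, and that the stopping boundary is an optimal dividend barrier. Their proof establishes global $C^1$ regularity of the stopping value and then verifies a Hamilton–Jacobi–Bellman equation. We give a short direct proof. To each dividend strategy we attach the first time at which the dividends paid reach the future minimum of the uncontrolled fund. This is a stopping time for the reflected process, it earns exactly the strategy's expected payoff, and for a barrier strategy it is the first passage time of the barrier. No value function is differentiated.

## 1. Introduction

### The theorem

Fix $\mu,\sigma,r,T>0$ and put $\lambda=2\mu/\sigma^2$. A *$(\mu,\sigma)$-Brownian motion* is a process $W_s=\mu s+\sigma B_s$, $s\ge0$, where $B$ is a standard Brownian motion. All filtrations have the usual augmentation.

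**The dividend problem.** Fix $t\in[0,T]$ and $x\ge0$. Write $H=T-t$ and $R=x+W$, and let $(\mathcal F_s)$ be the filtration of $W$. A strategy is an adapted, non-negative, non-decreasing, right-continuous process $(D_s)_{0\le s\le H}$, with $D_{0-}=0$. Its ruin time is
$$\gamma=\inf\{s: R_s\le D_s\},\qquad \inf\emptyset=\infty .$$
It is admissible if no payment exceeds the available capital, that is, $D_s-D_{s-}\le R_s-D_{s-}$ for $s\le\gamma\wedge H$. In particular $D_\gamma=R_\gamma$ when $\gamma\le H$. Set
$$J(D)=\mathbb E\int_{[0,\gamma\wedge H]}e^{-rs}\,dD_s,\qquad V(t,x)=\sup_{D\text{ admissible}}J(D).$$

**The stopping problem.** Let $S_s=\max_{u\le s}(\sigma B_u-\mu u)$, and define
$$U(t,y)=\sup_{\tau\le T-t}\mathbb E\big[e^{\lambda(y\vee S_\tau-y)-r\tau}\big],\qquad b(t)=\inf\{y\ge0:U(t,y)=1\},\tag{1}$$
where $y\ge 0$ and $\tau$ runs over the stopping times of $B$.

**Theorem** (De Angelis and Ekström [3, Theorem 3.1]). *For all $t\in[0,T]$ and $x\ge0$,*
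$$V(t,x)=\int_0^xU(t,y)\,dy,$$
*and the strategy $D^b_s=\sup_{u\le s}\big(R_u-b(t+u)\big)^+$ is admissible and optimal.*

### Previous work

Grandits [7, 8] proved by PDE methods that a barrier strategy is optimal. The theorem above is the main result of [3]. The proof there, in the numbering of the arXiv version, passes through:

- continuity of $b$ and interior parabolic regularity of $U$ (Section 4);
- continuity of the optimal stopping times in $(t,y)$, continuity of $U_y$, and the boundary condition $U_y+\lambda U=0$ at zero (Section 5);
- Lipschitz continuity of $U$ in time and continuity of $U_t$ (Section 6);
- a verification theorem based on Itô's formula with jumps (Sections 2 and 7).

Later work on this connection in other models with ruin [1, 2, 4] also proceeds by regularity and verification. General criteria for the $C^1$ regularity of stopping values are given in [5].

Direct probabilistic links between singular control and stopping are classical when there is no ruin [10]. They are also available when capital injections replace ruin [6]. The introduction of [4] notes that the classical arguments do not apply to its problem with absorption. I know of no earlier proof of the theorem that avoids regularity and verification.

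### What is new

The proof is new. Its core is an exact identity between the payoff of an individual strategy, optimal or not, and the payoff of an explicit stopping time (Proposition 2). None of the four steps listed above is needed, and there is no approximation argument.

The tools are the reflection principle, the Cameron–Martin formula, the strong Markov property, optional sampling, and the following textbook fact, which is also the starting point of [3].

> **(OS)** [12, Corollary 2.9, applied to the time–space process]. Let $Y$ be a continuous strong Markov process, and let $g$ be continuous with $\mathbb E_y\sup_{s\le T}|g(Y_s)|<\infty$ for all $y$. If $w(t,y)=\sup_{\tau\le T-t}\mathbb E_y[e^{-r\tau}g(Y_\tau)]$ is continuous, then $\inf\{s:w(t+s,Y_s)=g(Y_s)\}$ is an optimal stopping time.

Two ingredients are borrowed, and both are derived below. The change of measure in Section 2 is the one Shepp and Shiryaev [14] used for the Russian option. Lemma 1 is the Brownian Burke theorem of Harrison and Williams [9] (see also O'Connell and Yor [11]), a relative of Pitman's $2M-X$ theorem [13].

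The proof occupies Sections 2–4. Section 5, which the proof does not use, checks that $b$ has the properties stated for it in [3]. The $C^{1,2}$ regularity of $V$ is a separate result [3, Theorem 3.2], which we neither use nor reprove.

## 2. The stopping problem with an exponential starting point

From (1), $U\ge1$, $U(T,\cdot)=1$, and $U$ is non-increasing in each variable. It is also continuous. Indeed, let $G_s(t,y)$ be the reward in (1) at time $s\wedge(T-t)$. It is jointly continuous in $(s,t,y)$ and bounded by the integrable variable $e^{\lambda S_T}$, so
$$|U(t,y)-U(t',y')|\le\mathbb E\sup_{s\le T}|G_s(t,y)-G_s(t',y')|\longrightarrow0\quad\text{as }(t',y')\to(t,y).$$
Hence $\{U=1\}=\{(t,y):y\ge b(t)\}$, and this set is closed. Thus $b:[0,T]\to[0,\infty]$ is lower semicontinuous, and $b(T)=0$.

Let $Z$ be a $(\mu,\sigma)$-Brownian motion, and put
$$M_s=\max_{u\le s}Z_u,\qquad Y^y_s=y\vee M_s-Z_s .$$
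Then $Y^y$ is a Brownian motion with drift $-\mu$, started at $y$ and reflected at zero. The process $e^{-\lambda Z}$ is a martingale, and under the measure with this density process $Z$ has drift $\mu-\lambda\sigma^2=-\mu$. So we may compute each expectation in (1) by replacing $S$ with $M$ and inserting the factor $e^{-\lambda Z_\tau}$. This gives
$$e^{\lambda y}\,U(t,y)=\sup_{\tau\le T-t}\mathbb E\big[e^{\lambda Y^y_\tau-r\tau}\big].\tag{2}$$
By (OS) with $g(y)=e^{\lambda y}$, it is optimal to stop as soon as $Y^y_s\ge b(t+s)$.

Now let $\xi$ be independent of $Z$, with density $\lambda e^{-\lambda y}$ on $(0,\infty)$. Write $Y=Y^\xi$, and let $(\mathcal G_s)$ be the filtration generated by $\xi$ and $Z$, with $\xi$ known at time zero. For a $\mathcal G$-stopping time $\tau\le H$ define
$$K(\tau)=\frac1\lambda\,\mathbb E\big[e^{\lambda Y_\tau-r\tau}\,\mathbf 1_{\{\xi<x\}}\big].$$
Given $\xi=y$, such a $\tau$ is a stopping time of $Z$. The density of $\xi$ cancels the factor $e^{\lambda y}$ in (2), so
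$$K(\tau)\le\int_0^xU(t,y)\,dy=K(\tau_b),\qquad\text{where }\tau_b=\inf\{s:Y_s\ge b(t+s)\}.\tag{3}$$

## 3. The coupling

Put $L_s=(M_s-\xi)^+$, so that $Y=\xi+L-Z$.

**Lemma 1.** *The process $W=2L-Z$ is a $(\mu,\sigma)$-Brownian motion in its own filtration. Almost surely,*
$$\min_{u\ge s}W_u=W_s-Y_s\qquad\text{for all }s\ge0 .$$

*Proof.* We have $W=Y+L-\xi$, with $Y\ge0$ and $L$ non-decreasing. Hence $W_u\ge L_s-\xi=W_s-Y_s$ for $u\ge s$. Since $Z$ tends to $+\infty$, there is a first $u\ge s$ with $Z_u=\xi\vee M_s$. At that time $Y_u=0$ and $L_u=L_s$, so the bound is attained.

To find the law of $W$, fix $h>0$ and put
$$A=\xi\wedge M_h,\qquad N=M_h-Z_h,\qquad C=M_h-\xi .$$
Then $\xi=A+C^-$, $M_h=A+C^+$ and $L_h=C^+$. Therefore
$$(\xi,Z_h)=(A+C^-,\;A-N+C^+),\qquad (Y_h,W_h)=(N+C^-,\;N-A+C^+).$$
The two pairs differ only by the exchange of $A$ and $N$.

By the reflection principle and the Cameron–Martin formula, $(M_h,N)$ has density $e^{\lambda(m-n)/2}k(m+n)$ on $(0,\infty)^2$, where $k(z)$ is a constant multiple of $ze^{-z^2/(2\sigma^2h)}$. The map $(\xi,M_h)\mapsto(A,C)$ is an area-preserving bijection from $(0,\infty)^2$ onto $(0,\infty)\times\mathbb R$. So $(A,N,C)$ has density
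$$\lambda e^{-\lambda(a+c^-)}\,e^{\lambda(a+c^+-n)/2}\,k(a+c^++n)=\lambda e^{\lambda c^+/2-\lambda c^-}\,e^{-\lambda(a+n)/2}\,k(a+n+c^+)$$
on $(0,\infty)^2\times\mathbb R$. This is symmetric in $a$ and $n$, and hence
$$(Y_h,W_h)\overset{d}{=}(\xi,Z_h).\tag{4}$$

The construction restarts at any fixed time $s$. If $Z'=Z_{s+\cdot}-Z_s$ has running maximum $M'$, then $\xi\vee M_{s+h}=Z_s+(Y_s\vee M'_h)$. Thus $(Y_{s+h},W_{s+h}-W_s)$ is the same function of $(Y_s,Z')$ as $(Y_h,W_h)$ is of $(\xi,Z)$. Moreover, $Z'$ is independent of $\mathcal G_s$.

Take $0=s_0<s_1<\dots<s_j$ and apply (4) on the successive intervals. By induction on $j$, the variables $W_{s_1}-W_{s_0},\dots,W_{s_j}-W_{s_{j-1}},Y_{s_j}$ are independent, with the laws of $Z_{s_1}-Z_{s_0},\dots,Z_{s_j}-Z_{s_{j-1}},\xi$. Since $W$ is continuous and $W_0=0$, it has the law of $Z$. ∎

Strategies are non-anticipating functionals of the driving Brownian motion, so the dividend problem does not depend on which $(\mu,\sigma)$-Brownian motion drives it. **From now on we use the $W$ of Lemma 1.** Then $\mathcal F_s\subset\mathcal G_s$. The future minimum of $R=x+W$ satisfies
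$$I_s:=\min_{u\ge s}R_u=R_s-Y_s,\qquad I_0=x-\xi .\tag{5}$$
The minimum is over all of $[s,\infty)$, regardless of the horizon. The process $I$ is continuous and non-decreasing. It depends on the future of $W$, but by (5) it is $\mathcal G$-adapted. Note also that $-\min_{u\ge0}W_u=\xi$ is exponential with rate $\lambda$.

## 4. From strategies to stopping times

Call an admissible strategy *liquidating* if $\gamma\le H$ almost surely. Paying out any remaining capital at time $H$ cannot lower the payoff, so $V(t,x)$ is the supremum of $J$ over liquidating strategies. For such a strategy define
$$\tau_D=\inf\{s:D_s\ge I_s\}.$$
This is the first time at which the dividends already paid are enough to ruin the fund eventually, even if nothing more is paid.

**Proposition 2.** *For every liquidating strategy $D$, the time $\tau_D$ is a $\mathcal G$-stopping time, $\tau_D\le H$, and*
$$J(D)=K(\tau_D).$$

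*Proof.* The process $D-I$ is right-continuous and $\mathcal G$-adapted, so $\tau_D$ is a $\mathcal G$-stopping time. Since $D_\gamma=R_\gamma\ge I_\gamma$, we have $\tau_D\le\gamma\le H$.

For $a>0$ let $\theta_a=\inf\{s:D_s\ge a\}$. This is an $\mathcal F$-stopping time, and $\theta_a\le s$ if and only if $a\le D_s$. Changing variables in the Stieltjes integral gives
$$J(D)=\int_0^\infty\mathbb E\big[\mathbf 1_{\{\theta_a\le\gamma\}}e^{-r\theta_a}\big]\,da.\tag{6}$$

We next express $\tau_D$ through the single variable $I_\gamma$. For $s\le u<\gamma$ we have $R_u>D_u\ge D_s$. So if $s\le\gamma$ and $I_s\le D_s$, the minimum defining $I_s$ is attained in $[\gamma,\infty)$, and therefore $I_s=I_\gamma$. Since $I$ is non-decreasing, this has two consequences:

- for $s\le\gamma$, we have $I_s\le D_s$ if and only if $I_\gamma\le D_s$;
- taking $s=0$, we have $I_0\le0$ if and only if $I_\gamma\le0$.

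By (5), it follows that $\{\xi<x\}=\{I_\gamma>0\}$, and that on this event
$$\tau_D=\theta_a\quad\text{and}\quad Y_{\tau_D}=R_{\theta_a}-a,\qquad\text{with }a=I_\gamma .$$

By the strong Markov property of $W$ in its own filtration, $R_\gamma-I_\gamma$ is exponential with rate $\lambda$ and independent of $\mathcal F_\gamma$. Thus, given $\mathcal F_\gamma$, the variable $I_\gamma$ has density $\lambda e^{-\lambda(R_\gamma-a)}$ on $\{a\le R_\gamma\}$. For $0<a\le R_\gamma=D_\gamma$, both $\theta_a$ and $R_{\theta_a}$ are determined by the paths of $R$ and $D$ up to time $\gamma$. Conditioning on $\mathcal F_\gamma$ and using Tonelli's theorem, we obtain
$$
\begin{aligned}
K(\tau_D)&=\mathbb E\int_0^{D_\gamma}e^{\lambda(R_{\theta_a}-a)-r\theta_a}\,e^{-\lambda(R_\gamma-a)}\,da\\
&=\int_0^\infty\mathbb E\big[\mathbf 1_{\{\theta_a\le\gamma\}}\,e^{-r\theta_a}\,e^{-\lambda(R_\gamma-R_{\theta_a})}\big]\,da .
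\end{aligned}
$$
The process $e^{-\lambda R}$ is an $\mathcal F$-martingale. Optional sampling at the bounded times $\theta_a\wedge\gamma\le\gamma$ removes the last exponential factor. What remains is (6). ∎

**Lemma 3.** *The strategy $D^b$ is admissible and liquidating, and $\tau_{D^b}=\tau_b$ on $\{\xi<x\}$.*

*Proof.* The function $u\mapsto(R_u-b(t+u))^+$ is upper semicontinuous. So its running supremum $D^b$ is attained and is right-continuous. If $D^b$ jumps at $s\ge0$, the supremum is attained at $u=s$. The capital left is then $R_s-D^b_s=b(t+s)\ge0$, so $D^b$ is admissible. Since $b(T)=0$, we have $D^b_H\ge R_H$, so $D^b$ is liquidating.

If $Y_s\ge b(t+s)$, then $D^b_s\ge R_s-b(t+s)\ge R_s-Y_s=I_s$. Hence $\tau_{D^b}\le\tau_b$.

Conversely, let $\xi<x$, so that $I>0$, and suppose $D^b_s\ge I_s$. Then for some $u\le s$,
$$R_u-b(t+u)=D^b_s\ge I_s\ge I_u .$$
This says that $Y_u\ge b(t+u)$. Hence $\tau_b\le\tau_{D^b}$. ∎

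**Proof of the Theorem.** For every liquidating strategy $D$, Proposition 2, formula (3) and Lemma 3 give
$$J(D)=K(\tau_D)\le\int_0^xU(t,y)\,dy=K(\tau_b)=K(\tau_{D^b})=J(D^b).$$
So $D^b$ is optimal and $V(t,x)=\int_0^xU(t,y)\,dy$. ∎

## 5. The boundary

The proof used only that $b$ is lower semicontinuous with $b(T)=0$. For completeness we verify the remaining properties listed in [3, Proposition 4.2]. The arguments are shortened versions of the ones given there.

**Proposition 4.** *The function $b$ is finite, non-increasing and continuous on $[0,T]$, and positive on $[0,T)$.*

*Proof.* Since $U$ is non-increasing in $t$, so is $b$. Being also lower semicontinuous, $b$ is right-continuous. By Section 2, an optimal rule in (1) is to stop as soon as $X_s:=y\vee S_s-(\sigma B_s-\mu s)$ is at least $b(t+s)$.

*Positivity.* For $t<T$ and small $h>0$, stopping at time $h$ gives
$$U(t,0)\ge1+\lambda\,\mathbb ES_h-rh\ge1+\lambda\sigma\sqrt{2h/\pi}-(\lambda\mu+r)h>1 .$$

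*Finiteness.* The problem depends on $t$ only through $T-t$, so negative $t$ may be allowed. If $b(t)=\infty$, then $b=\infty$ on $[t-1,t]$, and the optimal time from $(t-1,y)$ is at least $1$. Then
$$1\le U(t-1,y)\le e^{-r}\,\mathbb E\,e^{\lambda(S_{T-t+1}-y)^+}\longrightarrow e^{-r}\qquad(y\to\infty),$$
a contradiction.

*Left-continuity.* Suppose $b(t-)-b(t)=2\delta>0$ for some $t\in(0,T]$. Start from $(t-h,y)$, where $y=b(t)+\delta$ and $0<h<t$. Let $E_h=\{\max_{s\le h}|\sigma B_s-\mu s|<\delta\}$. On $E_h$ we have $S_h<y$, and $X$ stays in $(b(t),b(t-))$ during $[0,h]$. So on $E_h$ the optimal rule stops at time $h$ with reward $e^{-rh}$. Since $\mathbb P(E_h^c)=O(e^{-\kappa/h})$ for some $\kappa>0$, the Cauchy–Schwarz inequality gives
$$1\le U(t-h,y)\le e^{-rh}+\mathbb E\big[e^{\lambda S_T}\mathbf 1_{E_h^c}\big]=1-rh+o(h)\qquad(h\downarrow0),$$
again a contradiction. ∎
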